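\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}

\begin{document}
\title[]{Quasiconformal and BV mappings\\ via sets of positive density}
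\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30L10, 30C65, 46E36, 26B30}
\keywords{Quasiconformal mapping, Newton-Sobolev mapping, mapping of bounded variation,
upper density, regularity of the inverse, BMO}

\begin{abstract}
Let $f$ be a homeomorphism between Ahlfors $Q$-regular spaces. We show that $f$ has bounded variation if at each point either $f$ or its inverse has a finite, suitably integrable lower Lipschitz number. The Lipschitz condition only needs to be tested on a set of positive upper density. For Loewner spaces, including $\R^n$, the method gives a measure-theoretic definition of quasiconformality: every point should lie in arbitrarily small sets $A$ such that $A$ and $f(A)$ both have measure comparable to the $Q$th power of their diameter. We deduce that a homeomorphism that preserves BMO is quasiconformal, with no regularity assumed. We also prove that inverses of Sobolev homeomorphisms are BV mappings, down to the exponent $Q-1$ in all Carnot groups with $Q>2$.
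\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be a mapping between metric measure spaces $(X,d,\mu)$ and $(Y,d_Y,\nu)$. Its maximal and minimal stretching at a point $x$ and a scale $r>0$ are
\[
L_f(x,r):=\sup_{d(y,x)\le r}d_Y(f(y),f(x))
\quad\textrm{and}\quad
l_f(x,r):=\inf_{d(y,x)\ge r}d_Y(f(y),f(x)).
\]
From these one forms the numbers
\[
\lip_f(x):=\liminf_{r\to 0}\frac{L_f(x,r)}{r},\quad
h_f(x):=\liminf_{r\to 0}\frac{L_f(x,r)}{l_f(x,r)},\quad
H_f(x):=\limsup_{r\to 0}\frac{L_f(x,r)}{l_f(x,r)}.
\]
A homeomorphism is called \emph{quasiconformal} if $H_f$ is a bounded function.

A basic problem is to decide how little infinitesimal information is needed to conclude that $f$ is quasiconformal, or at least belongs to a Newton-Sobolev or BV class; these are defined in Section \ref{sec:def}. Suppose that $X$ and $Y$ are complete and Ahlfors $Q$-regular, with $Q>1$. Let $1\le p<Q$ and $p^*:=Qp/(Q-p)$. A homeomorphism $f$ is known to be in $N^{1,p}_{\loc}(X;Y)$ provided that
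\begin{itemize}
\item the set $\{h_f=\infty\}$ has $\sigma$-finite $\cH^{Q-p}$-measure, and
\item $h_f\in L^{p^*}_{\loc}(X)$.
\end{itemize}
This is the outcome of work of Gehring \cite{Ge}, Heinonen--Koskela \cite{HK95,HK98}, Kallunki--Koskela \cite{KaKo}, Balogh--Koskela--Rogovin \cite{BKR}, and Williams \cite{Wi}. For the parallel theory of $\lip_f$ see Balogh--Cs\"ornyei \cite{BC}, and for more general spaces see Lahti--Zhou \cite{LaZh} and Esmayli--Koskela--Nguyen \cite{EKN}. Lahti \cite{La}, whose paper is our starting point, asked for a BV counterpart, and obtained one by weighting $L_f(x,r)/r$ with an auxiliary measure.

All of these results require control of $f$ on entire balls. Two relaxations are known in Euclidean spaces. Ntalampekos \cite{Nt} replaced the balls by open sets $A$ such that $A$ and $f(A)$ each contain a ball of comparable diameter. Lahti \cite{LaF} showed that in the plane it is enough to control $f$ on a fine neighborhood of each point, which is a set of density one; see also \cite{LaG}.

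We prove that any set of positive upper density will do. We also show that for absolute continuity, the distortion can be replaced by the Lipschitz number of the \emph{inverse}. The latter observation gives a BV theorem with no auxiliary measure. The full results are Theorems \ref{thm:lip}, \ref{thm:BV}, and \ref{thm:dist}. Here is a special case that involves only the classical numbers.

\begin{theorem}\label{thm:intro BV}
Let $f\colon X\to Y$ be a homeomorphism between complete Ahlfors $Q$-regular spaces, $Q>1$. Let $A,D\subset X$ be Borel sets such that $\lip_f<\infty$ in $A$, $\lip_{f^{-1}}<\infty$ in $f(D)$, and $X\setminus(A\cup D)$ has $\sigma$-finite $\cH^{Q-1}$-measure. Then
\[
\Vert Df\Vert(X)\le C\int_A\lip_f\,d\mu+C\int_{f(D)}(\lip_{f^{-1}})^{Q-1}\,d\nu .
\]
If the first integral is finite and the second is zero, then $f\in N^{1,1}_{\loc}(X;Y)$.
\end{theorem}

If $h_f(x)<\infty$, then either $\lip_f(x)<\infty$ or $\lip_{f^{-1}}(f(x))=0$. Thus for $p=1$, the pointwise finiteness of $h_f$ is needed only through this dichotomy. The second integral accounts for the Cantor part of the variation measure; see Example \ref{ex:cantor}.

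Passing to sets of positive density, we obtain conditions for quasiconformality in which the shapes of sets play no role.

\begin{theorem}\label{thm:intro QC}
Let $X$ and $Y$ be complete Ahlfors $Q$-regular spaces that support a $Q$-Poincar\'e inequality, $Q>1$. A homeomorphism $f\colon X\to Y$ is quasiconformal, quantitatively, if one of the following holds for some $K<\infty$.
\begin{enumerate}
\item Every $x\in X$ belongs to Borel sets $A$ of arbitrarily small positive diameter such that
\[
(\diam A)^Q\le K\mu(A)\quad\textrm{and}\quad (\diam f(A))^Q\le K\nu(f(A)).
\]
\item $\Vert u\circ f\Vert_{\BMO(X)}\le K\Vert u\Vert_{\BMO(Y)}$ for every bounded Borel function $u$ on $Y$.
\end{enumerate}
\end{theorem}

Condition (1) is also necessary, as one sees by using balls. It allows the usual exceptional sets (Corollary \ref{cor:QC}), and it is sharp in the sense that neither ratio can be allowed to diverge, however slowly (Example \ref{ex:cantor}).

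Concerning (2), Reimann \cite{Re} proved that quasiconformal mappings of $\R^n$ preserve BMO. He proved a converse for homeomorphisms that are assumed to be absolutely continuous on lines and differentiable almost everywhere. Astala \cite{As} removed these assumptions at the price of requiring uniform BMO bounds on all subdomains. See also Gotoh \cite{Go} and, outside the Euclidean setting, \cite{KKMS,KMS}. To our knowledge, both parts of Theorem \ref{thm:intro QC} are new already in $\R^n$.

The symmetry between $f$ and $f^{-1}$ also leads to regularity of the inverse. Following work of Hencl--Koskela--Onninen \cite{HKO}, Cs\"ornyei--Hencl--Mal\'y \cite{CHM} proved that a homeomorphism of class $W^{1,n-1}_{\loc}$ in $\R^n$ has an inverse in $\BV_{\loc}$. The exponent $n-1$ cannot be lowered. Brena--Campbell \cite{BrCa} treated mappings between a metric space and the plane. We prove the following.

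\begin{theorem}\label{thm:intro inverse}
Let $X$ and $Y$ be complete and Ahlfors $Q$-regular, $Q>1$, and let $X$ support a $p$-Poincar\'e inequality, $1\le p<\infty$. Suppose that
\begin{enumerate}
\item $p>Q-1$, or
\item $p=Q-1>1$ and $Y$ is a linearly locally contractible topological manifold.
\end{enumerate}
If $f\in N^{1,p}_{\loc}(\Om;Y)$ is a homeomorphism between open sets $\Om\subset X$ and $\Om'\subset Y$, then $f^{-1}\in\BV_{\loc}(\Om';X)$.
\end{theorem}

Case (2) covers all Carnot groups with $Q>2$.

The method is to cover the graph of $f$ by products of a ball in $X$ and a ball in $Y$. Coverings of graphs are familiar from work on Lusin's condition and the coarea formula, see \cite{MM,MSZ}. Our products depend on two independent radii, so the basic covering theorem does not apply to the whole family. It does apply when the ratio of the radii is fixed, and the contributions of the different dyadic ratios form a geometric series. This replaces the special covering lemmas of \cite{BKR,Nt}. The endpoint case (2) of Theorem \ref{thm:intro inverse} is proved separately, by a degree argument.

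Two endpoint results for balls and ball-like sets are not recovered in our generality: the case $p=Q$ without a Poincar\'e inequality \cite{Wi}, and the CNED exceptional sets of \cite{Nt}. Also, unlike \cite{La}, we assume that $f$ is continuous. This is unavoidable here; see Example \ref{ex:snowflake}.

\section{Notation and definitions}\label{sec:def}

We refer to \cite{HKSTbook} for the standard facts recalled in this section. Balls $B=B(x,r)$ are open, and $MB:=B(x,Mr)$. The measures $\mu$ and $\nu$ are Borel regular. The space $X$ is Ahlfors $Q$-regular if
\[
C_A^{-1}r^Q\le\mu(B(x,r))\le C_Ar^Q\quad\textrm{for all }x\in X\textrm{ and }0<r<2\diam X.
\]
If $X$ is also complete, then its closed balls are compact. We write $\cH^s$ for the Hausdorff measure and $\cH^1_\infty$ for the Hausdorff content, defined using diameters. The content $\cH^1_\infty$ has the same null sets as $\cH^1$, and the content of a connected set equals its diameter.

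The letter $C$ denotes constants that depend only on the numerical data in the statement at hand. The sets $\Om\subset X$ and $\Om'\subset Y$ are always open.

For a finite Radon measure $\kappa$, let $\cM\kappa(x):=\sup_{B\ni x}\kappa(B)/\mu(B)$. The same notation is used for functions, and on $Y$. The operator $\cM$ is bounded on $L^q$ for $1<q\le\infty$. By the weak type $(1,1)$ inequality,
\begin{equation}\label{eq:Kolmogorov}
(\cM\kappa)^t\in L^1_{\loc}(X)\quad\textrm{for all }0<t<1.
\end{equation}
For a homeomorphism $f\colon\Om\to\Om'$, we define the Radon measure $\kappa_f(A):=\nu(f(A\cap\Om))$ on $\Om$. The limit
\[
J_f(x):=\lim_{r\to0}\frac{\kappa_f(B(x,r))}{\mu(B(x,r))}
\]
exists and is finite $\mu$-a.e., and $J_f\,d\mu\le d\kappa_f$.

Curves $\gamma\colon[0,\ell_\gamma]\to X$ are nonconstant, rectifiable, and parametrized by arc-length. The image of $\gamma$ is also denoted by $\gamma$. For $1\le p<\infty$, the modulus $\Mod_p(\Gamma)$ is the infimum of $\int_X\rho^p\,d\mu$ over Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$. The phrase ``$p$-a.e.\ curve'' refers to this outer measure.

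If a property holds for $p$-a.e.\ curve, then it holds for all subcurves of $p$-a.e.\ curve. Changing a function in a $\mu$-null set does not change its integral over $p$-a.e.\ curve. By Fuglede's lemma, if $g_j\to g$ in $L^p$, then along a subsequence $\int_\gamma|g_j-g|\,ds\to0$ for $p$-a.e.\ curve.

\begin{definition}
A Borel function $g\ge0$ is a $p$-weak upper gradient of $f\colon\Om\to Y$ if
\[
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\int_\gamma g\,ds
\]
for $p$-a.e.\ curve in $\Om$. A continuous mapping is in $N^{1,p}_{\loc}(\Om;Y)$ if it has a $p$-weak upper gradient in $L^p_{\loc}(\Om)$.
\end{definition}

As in \cite{La}, we use Martio's definition of BV mappings \cite{Mar}. The number $\AM(\Gamma)$ is the infimum of $\liminf_j\int_X\rho_j\,d\mu$ over sequences of Borel functions $\rho_j\ge0$ with $\liminf_j\int_\gamma\rho_j\,ds\ge1$ for all $\gamma\in\Gamma$.

\begin{definition}
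The total variation $\Vert Df\Vert(\Om)$ is the infimum of $\liminf_j\int_\Om g_j\,d\mu$ over sequences of Borel functions $g_j\ge0$ such that
\begin{equation}\label{eq:BV}
d_Y(f(\gamma(t_1)),f(\gamma(t_2)))\le\liminf_{j\to\infty}\int_{\gamma|_{[t_1,t_2]}}g_j\,ds
\end{equation}
for $\AM$-a.e.\ curve in $\Om$ and a.e.\ $t_1<t_2$. A continuous mapping is in $\BV_{\loc}(\Om;Y)$ if $\Vert Df\Vert(W)<\infty$ for all open $W\Subset\Om$.
\end{definition}

Since $\AM\le\Mod_1$, it is enough to verify \eqref{eq:BV} for the end points of $1$-a.e.\ curve.

The space $X$ supports a $p$-Poincar\'e inequality if for some $C_P,\sigma\ge1$ we have
\[
\fint_B|u-u_B|\,d\mu\le C_Pr\left(\fint_{\sigma B}g^p\,d\mu\right)^{1/p}
\]
whenever $B=B(x,r)$, $u$ is integrable in $\sigma B$, and $g$ is a $p$-weak upper gradient of $u$ there. Here $u_B:=\fint_Bu\,d\mu$ is the mean value. If $u$ is continuous, then summing over dyadic radii gives
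\begin{equation}\label{eq:telescope}
|u(x)-u_{B(x,r)}|\le C\sum_{j=0}^\infty2^{-j}r\left(\fint_{B(x,2^{-j}\sigma r)}g^p\,d\mu\right)^{1/p}.
\end{equation}
We set $\Vert u\Vert_{\BMO(X)}:=\sup_B\fint_B|u-u_B|\,d\mu$. A space is linearly locally contractible if there are $C_0,t_0>0$ such that every ball $B$ of radius less than $t_0$ is contractible inside $C_0B$.

Now we introduce the density versions of the Lipschitz and distortion numbers. For $f\colon\Om\to Y$ and $\lambda>0$, define the \emph{box}
\[
R_\lambda(x,r):=\{y\in\Om\colon d(y,x)<r\ \textrm{ and }\ d_Y(f(y),f(x))<\lambda r\}.
\]

\begin{definition}
For $x\in\Om$ and $s>0$, let
\[
\theta_f(x,\lambda):=\limsup_{r\to0}\frac{\mu(R_\lambda(x,r))}{\mu(B(x,r))},\qquad
\Lambda_{f,s}(x):=\inf_{\lambda>0}\frac{\lambda^s}{\theta_f(x,\lambda)},\qquad
\Lambda_f:=\Lambda_{f,1}.
\]
If $f\colon\Om\to\Om'$ is a homeomorphism, let also
\[
\vartheta_f(x,H):=\limsup_{r\to0}
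\frac{\mu(\{y\in B(x,r)\colon d_Y(f(y),f(x))<H\kappa_f(B(x,r))^{1/Q}\})}{\mu(B(x,r))}
\]
and
\[
k_f(x):=\inf_{H>0}\frac{H}{\vartheta_f(x,H)}.
\]
A quotient with zero denominator is $\infty$. For $f^{-1}$, the roles of $\mu$ and $\nu$ are exchanged.
\end{definition}

If $\lambda>\lip_f(x)$, then $\theta_f(x,\lambda)=1$. For a homeomorphism and small $r$, we have $f(B(x,r))\supset B(f(x),l_f(x,r))$. Hence
\begin{equation}\label{eq:comparison}
\Lambda_{f,s}\le(\lip_f)^s\quad\textrm{and}\quad k_f\le Ch_f.
\end{equation}

\emph{From now on, $X$ and $Y$ are complete and Ahlfors $Q$-regular with $Q>1$, and $f\colon\Om\to Y$ is continuous unless otherwise stated.}

\section{Preliminaries}

We first explain why continuity is assumed.

\begin{example}\label{ex:snowflake}
Let $U\subset\R^2$ be the domain bounded by the von Koch snowflake, and let $f:=(\chi_U,0)$. Near every point $x$, the mapping $f$ equals $f(x)$ on a set of positive upper density. Thus $\Lambda_f=0$ everywhere, although $f\notin\BV_{\loc}(\R^2;\R^2)$.
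\end{example}

\begin{lemma}\label{lem:Borel}
The functions $\theta_f(\cdot,\lambda)$, $\vartheta_f(\cdot,H)$, $\Lambda_{f,s}$, and $k_f$ are Borel.
\end{lemma}
\begin{proof}
By Fatou's lemma, $\mu(B(x,r))$ and $\kappa_f(B(x,r))$ are lower semicontinuous in $x$. They are also increasing and left-continuous in $r$. All inequalities in the definitions are strict, so the two numerators have the same properties. Hence the upper limits can be taken along rational $r$. By monotonicity, the infima can be taken over rational $\lambda$ and $H$.
\end{proof}

We say that a Borel function $G\ge0$ \emph{controls $f$ on $S\subset\Om$ at scale $\eps$} if
\[
\cH^1_\infty(f(S\cap\gamma))\le\int_\gamma G\,ds
\quad\textrm{for every curve }\gamma\textrm{ in }\Om\textrm{ with }\diam\gamma\ge\eps.
\]
If $G_m$ controls $f$ on $S_m$ at scale $\eps$ for each $m$, then $\sum_mG_m$ controls $f$ on $\bigcup_mS_m$ at scale $\eps$.

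We say that $S$ is \emph{$p$-negligible for $f$} if $\cH^1(f(S\cap\gamma))=0$ for $p$-a.e.\ curve in $\Om$. This property is preserved under countable unions. By Fuglede's lemma, it holds if for every $\eps>0$ some $G$ with $\Vert G\Vert_{L^p}<\eps$ controls $f$ on $S$ at scale $\eps$.

\begin{lemma}\label{lem:cover}
Let $S\subset\Om$ and $\lambda,\eps>0$, and suppose that a radius $0<r_x<\eps/12$ is given for each $x\in S$. Then there are at most countably many points $x_i\in S$, with radii $r_i:=r_{x_i}$, such that the boxes $R_\lambda(x_i,r_i)$ are pairwise disjoint and
\[
G:=10\lambda\sum_i\chi_{B(x_i,6r_i)}
\]
controls $f$ on $S$ at scale $\eps$.
\end{lemma}
\begin{proof}
The boxes are the balls of the metric $\max\{d(x,y),\lambda^{-1}d_Y(f(x),f(y))\}$ on $\Om$. The $5r$-covering theorem gives disjoint boxes $R_\lambda(x_i,r_i)$ such that the boxes $R_\lambda(x_i,5r_i)$ cover $S$. There are at most countably many, since they are open and $X$ is separable.

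Suppose that a curve of diameter at least $\eps$ meets $R_\lambda(x_i,5r_i)$. It is not contained in $B(x_i,6r_i)$, and so its length in this ball is at least $r_i$. Since $\diam f(R_\lambda(x_i,5r_i))\le10\lambda r_i$, the claim follows by summing over these $i$.
\end{proof}

Note that the balls $B(x_i,r_i)$ may overlap heavily. To handle this, we use a version of Bojarski's lemma \cite{Bo}.

\begin{lemma}\label{lem:Bojarski}
Let $B_i$ be balls, let $A_i\subset B_i$ be Borel sets with $\mu(A_i)\ge\delta\mu(B_i)$, and let $a_i\ge0$. Then for $1\le p<\infty$,
\[
\Big\Vert\sum_ia_i\chi_{6B_i}\Big\Vert_{L^p}\le\frac C\delta\Big\Vert\sum_ia_i\chi_{A_i}\Big\Vert_{L^p}.
\]
\end{lemma}
\begin{proof}
For every Borel function $\varphi\ge0$, we have
\begin{equation}\label{eq:duality}
\int_X\varphi\sum_ia_i\chi_{6B_i}\,d\mu
\le\frac C\delta\sum_ia_i\mu(A_i)\fint_{6B_i}\varphi\,d\mu
\le\frac C\delta\int_X\cM\varphi\sum_ia_i\chi_{A_i}\,d\mu,
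\end{equation}
where $C$ depends only on $Q$ and $C_A$. Now use duality and the boundedness of $\cM$ on $L^{p/(p-1)}$.
\end{proof}

The next lemma is known in various forms; compare \cite{BKR,LaZh}.

\begin{lemma}\label{lem:exceptional}
Let $1\le p<Q$. Every set $E\subset\Om$ of $\sigma$-finite $\cH^{Q-p}$-measure is $p$-negligible for $f$.
\end{lemma}
\begin{proof}
We may assume that $E\Subset\Om$ and $\cH^{Q-p}(E)<\infty$. Let $\eps>0$. By uniform continuity, we can cover $E$ by balls $B_i$ of radii $r_i<\eps/12$ such that $\diam f(5B_i)\le\eps$ and $\sum_ir_i^{Q-p}\le C(\cH^{Q-p}(E)+1)$. Pass to a disjoint subfamily for which the balls $5B_i$ cover $E$. As in Lemma \ref{lem:cover}, the function $G:=\eps\sum_ir_i^{-1}\chi_{6B_i}$ controls $f$ on $E$ at scale $\eps$. By Lemma \ref{lem:Bojarski}, $\Vert G\Vert_{L^p}^p\le C\eps^p(\cH^{Q-p}(E)+1)$.
\end{proof}

In the following key lemma, the ratio $\lambda$ depends on both the point and the scale.

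\begin{lemma}\label{lem:null}
Let $S\subset\Om$ with $\mu(S)=0$, let $\delta>0$, and let $h\colon\Om\to[0,\infty]$ be a Borel function. Suppose that for each $x\in S$ there are arbitrarily small $r>0$, and corresponding numbers $\lambda>0$, such that
\begin{equation}\label{eq:fat box}
\mu(R_\lambda(x,r))\ge\delta\mu(B(x,r))\quad\textrm{and}\quad\lambda\le h\ \textrm{ in }B(x,r).
\end{equation}
\begin{enumerate}
\item If $h\in L^p_{\loc}(\Om)$ with $1\le p<\infty$, then $S$ is $p$-negligible for $f$.
\item If $f\colon\Om\to\Om'$ is a homeomorphism and $h^{Q-1}\in L^1_{\loc}(\Om)$, then $f(S)$ is $1$-negligible for $f^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $S\Subset\Om$. Fix $\eps>0$ and an open set $U$ with $S\subset U\Subset\Om$. For each $x\in S$, choose $r_x<\eps/12$ and $\lambda_x$ satisfying \eqref{eq:fat box}, with
\[
B(x,r_x)\subset U\quad\textrm{and}\quad f(B(x,r_x))\subset B(f(x),\eps/24).
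\]
Replacing $\lambda_x$ by $\min\{\lambda_x,\eps/(24r_x)\}$ does not change the box, so we may assume that $\lambda_xr_x\le\eps/24$.

For $k\in\Z$, let $S_k:=\{x\in S\colon2^{k-1}<\lambda_x\le2^k\}$. Suppose that for each $k$ we have selected pairwise disjoint boxes $R_{k,i}=R_{2^k}(x_{k,i},r_{k,i})$, where $x_{k,i}\in S_k$ and $r_{k,i}=r_{x_{k,i}}$. Write $B_{k,i}:=B(x_{k,i},r_{k,i})$. Then $\mu(R_{k,i})\ge\delta\mu(B_{k,i})$.

A point $y$ lies in at most one box for each $k$, and only for those $k$ with $2^k<2h(y)$. Summing a geometric series, for every $s>0$ we get
\begin{equation}\label{eq:geometric}
\sum_{k,i}2^{ks}\chi_{R_{k,i}}\le\frac{2^s}{1-2^{-s}}\,h^s\chi_U.
\end{equation}

(1) Select the boxes by applying Lemma \ref{lem:cover} to each $S_k$ with $\lambda=2^k$. Then $G:=10\sum_{k,i}2^k\chi_{6B_{k,i}}$ controls $f$ on $S$ at scale $\eps$. By Lemma \ref{lem:Bojarski} and \eqref{eq:geometric},
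\[
\Vert G\Vert_{L^p}\le C\delta^{-1}\Vert h\Vert_{L^p(U)}.
\]
Since $\mu(S)=0$, this is less than $\eps$ for a suitable $U$.

(2) The set $f(R_\lambda(x,r))$ is the box for $f^{-1}$ with center $f(x)$, radius $\lambda r$, and ratio $1/\lambda$. Apply Lemma \ref{lem:cover} to $f^{-1}$ and each $f(S_k)$, with ratio $2^{-k}$ and radii $2^kr_x<\eps/12$. We obtain boxes as above such that
\[
G:=10\sum_{k,i}2^{-k}\chi_{B(f(x_{k,i}),\,6\cdot2^kr_{k,i})}
\]
controls $f^{-1}$ on $f(S)$ at scale $\eps$. By Ahlfors regularity and \eqref{eq:geometric} with $s=Q-1$,
\[
\int_YG\,d\nu\le C\sum_{k,i}2^{k(Q-1)}\mu(B_{k,i})\le\frac C\delta\int_Uh^{Q-1}\,d\mu.
\]
Again this is less than $\eps$ for a suitable $U$.
\end{proof}

In the applications, the radii will be supplied by the following observation.

\begin{lemma}\label{lem:radii}
Let $\kappa$ be a Radon measure on $\Om$ and let $s>0$. There is a set $E$ of $\sigma$-finite $\cH^s$-measure such that for every $x\in\Om\setminus E$ there are arbitrarily small $r>0$ with
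\[
\kappa(B(x,2^{-j}r))\le2^{-js}\kappa(B(x,r))\quad\textrm{for all }j=0,1,\dots.
\]
\end{lemma}
\begin{proof}
Let $E$ be the set where $\limsup_{r\to0}r^{-s}\kappa(B(x,r))>0$. By the $5r$-covering theorem, the part of an open set $W\Subset\Om$ where this upper limit exceeds $1/m$ has $\cH^s$-measure at most $Cm\kappa(W)$. If $x\notin E$, then $b_i:=2^{is}\kappa(B(x,2^{-i}))\to0$. Hence for infinitely many $i$ we have $b_{i+j}\le b_i$ for all $j\ge0$. Take $r=2^{-i}$.
\end{proof}

\section{Main theorems}

No Poincar\'e inequality is assumed in this section. The constants in the three statements depend only on $Q$ and the Ahlfors regularity constants. We repeatedly use the fact that $f(\gamma)$ is connected, so that
\begin{equation}\label{eq:connected}
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\cH^1_\infty(f(\gamma)).
\end{equation}

\begin{theorem}\label{thm:lip}
Let $1\le p<\infty$, and let $A\subset\Om$ be a Borel set in which $\Lambda_f<\infty$. Then
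\begin{equation}\label{eq:lip estimate}
\cH^1_\infty(f(A\cap\gamma))\le C\int_\gamma\Lambda_f\chi_A\,ds
\end{equation}
for $p$-a.e.\ curve in $\Om$. In particular, if $\Om\setminus A$ is $p$-negligible for $f$, then $C\Lambda_f\chi_A$ is a $p$-weak upper gradient of $f$.
\end{theorem}
\begin{proof}
First let $S\subset\Om$ be a bounded Borel set in which $\theta_f(\cdot,\lambda)>\delta$, for fixed $\lambda,\delta>0$. Take open sets $U_j\supset S$ with $\mu(U_j\setminus S)<1/j$. For each $j$ and each $x\in S$, choose $r_x<1/(12j)$ such that
\[
B(x,r_x)\subset U_j\quad\textrm{and}\quad\mu(R_\lambda(x,r_x))\ge\delta\mu(B(x,r_x)).
\]
Lemma \ref{lem:cover} gives a function $G_j$ that controls $f$ on $S$ at scale $1/j$.

The selected boxes are disjoint and lie in $U_j$. Hence by Lemma \ref{lem:Bojarski}, the sequence $G_j$ is bounded in $L^{p+1}(X)$. It is supported in a fixed bounded set. Pass to a subsequence converging weakly to some $G$.

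Let $\varphi\ge0$ be continuous with compact support. By uniform continuity and the first inequality in \eqref{eq:duality},
\[
\int_X\varphi G\,d\mu\le\frac{C\lambda}{\delta}\limsup_{j\to\infty}\int_{U_j}\varphi\,d\mu
=\frac{C\lambda}{\delta}\int_S\varphi\,d\mu.
\]
Thus $G\le C\lambda\delta^{-1}\chi_S$ a.e. By Mazur's lemma, there are convex combinations of the functions $G_l$, $l\ge j$, that converge to $G$ in $L^{p+1}$ as $j\to\infty$, and hence in $L^p$. These combinations also control $f$ on $S$ at scale $1/j$. By Fuglede's lemma,
\begin{equation}\label{eq:one piece}
\cH^1_\infty(f(S\cap\gamma))\le C\int_\gamma\frac\lambda\delta\chi_S\,ds\quad\textrm{for }p\textrm{-a.e.\ curve}.
\end{equation}

Now let $\eta>0$. Using rational parameters and Lemma \ref{lem:Borel}, partition $A$ into countably many bounded Borel sets $S_m$ such that
\[
\theta_f(\cdot,\lambda_m)>\delta_m\quad\textrm{and}\quad\lambda_m/\delta_m<\Lambda_f+\eta\quad\textrm{in }S_m.
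\]
Summing \eqref{eq:one piece} over $m$ gives \eqref{eq:lip estimate} with an error of at most $C\eta\ell_\gamma$. Let $\eta\to0$ along a sequence. The last claim follows from \eqref{eq:connected}.
\end{proof}

This proof uses only the doubling property of $\mu$, and the measure on $Y$ plays no role. The next theorem uses both measures.

\begin{theorem}\label{thm:BV}
Let $f\colon\Om\to\Om'$ be a homeomorphism. Let $A,D\subset\Om$ be Borel sets such that $\Lambda_f<\infty$ in $A$, $\Lambda_{f^{-1}}<\infty$ in $f(D)$, and $\Om\setminus(A\cup D)$ is $1$-negligible for $f$. Then
\begin{equation}\label{eq:BV estimate}
\Vert Df\Vert(\Om)\le C\int_A\Lambda_f\,d\mu+C\int_{f(D)}\Lambda_{f^{-1},Q-1}\,d\nu.
\end{equation}
If the last integral is zero, then $C\Lambda_f\chi_A$ is a $1$-weak upper gradient of $f$.
\end{theorem}
\begin{proof}
We claim that for all $\eps,\eta>0$, there is a function $G$ that controls $f$ on $D$ at scale $\eps$ and satisfies
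\begin{equation}\label{eq:claim}
\int_XG\,d\mu\le C\int_{f(D)}\Lambda_{f^{-1},Q-1}\,d\nu+\eta.
\end{equation}
By splitting $D$ into countably many disjoint parts, we may assume that $\nu(f(D))<\infty$.

Let $\eta'>0$. Partition $D$ into Borel sets $S_m$ for which there are $\tau_m,\delta_m>0$ with
\[
\theta_{f^{-1}}(\cdot,\tau_m)>\delta_m\quad\textrm{and}\quad
\tau_m^{Q-1}/\delta_m<\Lambda_{f^{-1},Q-1}+\eta'\quad\textrm{in }f(S_m).
\]
Choose open sets $W_m$ with $f(S_m)\subset W_m\subset\Om'$ and
\[
\tau_m^{Q-1}\delta_m^{-1}\nu(W_m\setminus f(S_m))<2^{-m}\eta'.
\]

Fix $m$ and let $\lambda:=1/\tau_m$. Recall that $f(R_\lambda(x,r))$ is the box for $f^{-1}$ with radius $\lambda r$ and ratio $\tau_m$. Thus every $x\in S_m$ has a radius $r_x<\eps/12$, as small as we wish, such that
\[
B(f(x),\lambda r_x)\subset W_m\quad\textrm{and}\quad
\nu(f(R_\lambda(x,r_x)))\ge\delta_m\nu(B(f(x),\lambda r_x)).
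\]
Let $G_m$ be the function given by Lemma \ref{lem:cover}. The selected boxes are disjoint and $f$ is injective, so their images are disjoint. Therefore
\[
\int_XG_m\,d\mu\le C\lambda\sum_ir_i^Q
=C\tau_m^{Q-1}\sum_i(\lambda r_i)^Q
\le C\frac{\tau_m^{Q-1}}{\delta_m}\nu(W_m).
\]
For small $\eta'$, the function $G:=\sum_mG_m$ satisfies \eqref{eq:claim}.

Denote by $G^j$ the function obtained with $\eps=\eta=1/j$. By \eqref{eq:connected} and Theorem \ref{thm:lip}, the sequence $g_j:=C\Lambda_f\chi_A+G^j$ satisfies \eqref{eq:BV} on $1$-a.e.\ curve. This proves \eqref{eq:BV estimate}. If the last integral in \eqref{eq:BV estimate} is zero, then \eqref{eq:claim} shows that $D$ is $1$-negligible, and Theorem \ref{thm:lip} applies.
\end{proof}

The third theorem deals with the distortion number, for all exponents $p<Q$.

\begin{theorem}\label{thm:dist}
Let $f\colon\Om\to\Om'$ be a homeomorphism and let $1\le p<Q$. Suppose that the set $\{k_f=\infty\}$ is $p$-negligible for $f$, which holds if it has $\sigma$-finite $\cH^{Q-p}$-measure. Then
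\[
Ck_fJ_f^{1/Q}\chi_{\{k_f<\infty\}}
\]
is a $p$-weak upper gradient of $f$. If also $k_f\in L^{p^*}_{\loc}(\Om)$, then $f\in N^{1,p}_{\loc}(\Om;Y)$.
\end{theorem}
\begin{proof}
Let $P\subset\Om$ be a Borel set of full measure in which the limit $J_f$ exists and is finite. If $x\in P$ and $\lambda>H(C_AJ_f(x))^{1/Q}$, then $H\kappa_f(B(x,r))^{1/Q}\le\lambda r$ for small $r$. Hence $\theta_f(x,\lambda)\ge\vartheta_f(x,H)$, and so
\begin{equation}\label{eq:pointwise}
\Lambda_f\le Ck_fJ_f^{1/Q}\quad\textrm{in }A:=P\cap\{k_f<\infty\}.
\end{equation}

By Theorem \ref{thm:lip}, it remains to show that $\{k_f<\infty\}\setminus P$ is $p$-negligible. This set is a countable union of $\mu$-null sets $S$ of the following kind: $S$ is contained in an open set $W\Subset\Om$, and $\vartheta_f(\cdot,H)>\delta$ in $S$ for fixed $H,\delta>0$.

Let $\kappa$ be the restriction of $\kappa_f$ to $W$. For every $x\in S$, condition \eqref{eq:fat box} holds for arbitrarily small $r$ with
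\[
\lambda:=\frac{H\kappa(B(x,r))^{1/Q}}{r}\quad\textrm{and}\quad h:=H(C_A\cM\kappa)^{1/Q}.
\]
Since $p<Q$, we have $h\in L^p_{\loc}$ by \eqref{eq:Kolmogorov}. Thus $S$ is $p$-negligible by Lemma \ref{lem:null}(1). The last claim follows from H\"older's inequality, because $J_f\in L^1_{\loc}(\Om)$.
\end{proof}

\section{Corollaries and examples}

\begin{proof}[Proof of Theorem \ref{thm:intro BV}]
Combine Theorem \ref{thm:BV}, Lemma \ref{lem:exceptional}, and \eqref{eq:comparison}.
\end{proof}

Our general criterion for quasiconformality is the following. Since fine neighborhoods have density one, it extends the planar criterion of \cite{LaF} to all dimensions and to metric spaces.

\begin{corollary}\label{cor:QC}
Suppose that $X$ supports a $p$-Poincar\'e inequality with $1\le p<Q$, and that $Y$ supports a $Q$-Poincar\'e inequality. Let $f\colon\Om\to\Om'$ be a homeomorphism with $k_f\le K$ $\mu$-a.e. Suppose that either
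\begin{enumerate}
\item $k_f<\infty$ outside a set of $\sigma$-finite $\cH^{Q-p}$-measure, or
\item $p=1$, and for every $x$ outside a set of $\sigma$-finite $\cH^{Q-1}$-measure we have $\Lambda_f(x)<\infty$ or $\Lambda_{f^{-1},Q-1}(f(x))=0$.
\end{enumerate}
Then $H_f\le C$ everywhere in $\Om$, where $C$ depends only on $K$ and the data of the spaces.
\end{corollary}
\begin{proof}
In case (1) apply Theorem \ref{thm:dist}. In case (2) apply Theorem \ref{thm:BV} and \eqref{eq:pointwise}. In both cases, $f$ has a $p$-weak upper gradient $g$ with $g^Q\le CJ_f$ a.e. The rest is the capacity argument of \cite{HK98}, which we include because $g$ is only a $p$-weak upper gradient.

By \cite[Theorems 3.13 and 5.7]{HK98}, $Y$ is linearly locally connected. That is, for some $c\ge1$, any two points of a ball $B$ lie on a continuum in $cB$, and any two points outside $B$ lie on a continuum outside $c^{-1}B$.

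Fix $x\in\Om$ and another point $x_0\in\Om$. Let $r$ be small, and write $L:=L_f(x,r)$ and $l:=l_f(x,r)$. We may assume that $L>16c^2l$. Set $t_1:=2cl$ and $t_2:=L/(2c)$. Choose $a,b\in\Om$ with
\[
d(a,x)\ge r,\quad d_Y(f(a),f(x))<2l,\qquad d(b,x)\le r,\quad d_Y(f(b),f(x))>L/2.
\]
Join $f(x)$ to $f(a)$ inside $B(f(x),t_1)$, and join $f(b)$ to $f(x_0)$ outside $B(f(x),t_2)$. Take a subcontinuum of the first continuum that joins $f(x)$ to the boundary of $f(B(x,r))$ within the closure of this set. Do the same for the second continuum, with $f(b)$ and $f(B(x,2r))$. The preimages are continua $F_1,F_2\subset B(x,3r)$ of diameter at least $r$.

Let $w:=d_Y(f(\cdot),f(x))$, and let $u$ be the function $\log(w/t_1)/\log(t_2/t_1)$ truncated to the interval $[0,1]$. Then $u=0$ on $F_1$ and $u=1$ on $F_2$. Moreover,
\[
\rho:=\frac{g\,\chi_{\{t_1\le w\le t_2\}}}{w\log(t_2/t_1)}
\]
is a $p$-weak upper gradient of $u$. Since $J_f\,d\mu\le d\kappa_f$, summing over dyadic annuli in $Y$ gives
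\begin{equation}\label{eq:upper energy}
\int_\Om\rho^Q\,d\mu\le C\big(\log(t_2/t_1)\big)^{1-Q}.
\end{equation}

On one of the two continua, say $F$, we have $|u-u_{B(x,3r)}|\ge1/2$. For $z\in F$, let $B_j:=B(z,6\sigma2^{-j}r)$. By the Poincar\'e inequality, \eqref{eq:telescope}, and H\"older's inequality,
\[
\frac12\le C\sum_{j=0}^\infty\Big(\int_{B_j}\rho^Q\,d\mu\Big)^{1/Q}.
\]
Thus $2^{-j}\le C\int_{B_j}\rho^Q\,d\mu$ for some $j=j(z)$. Applying the $5r$-covering theorem to these balls, we get
\[
r\le\diam F\le Cr\int_\Om\rho^Q\,d\mu.
\]
Together with \eqref{eq:upper energy}, this bounds $t_2/t_1$, and hence $L/l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro QC}]
By the theorem of Keith--Zhong \cite{KZ}, $X$ supports a $p$-Poincar\'e inequality for some $1\le p<Q$. We verify condition (1) of Corollary \ref{cor:QC}, together with the a.e.\ bound.

(1): Given such a set $A\ni x$, let $r:=2\diam A$. Then $A\subset B(x,r)$ and $\mu(A)\ge(2^QC_AK)^{-1}\mu(B(x,r))$. For all $y\in A$, we have
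\[
d_Y(f(y),f(x))\le(K\nu(f(A)))^{1/Q}<(2K)^{1/Q}\kappa_f(B(x,r))^{1/Q}.
\]
Hence $k_f\le C$ everywhere.

(2): Fix $x\in X$ and let $w:=d_Y(f(\cdot),f(x))$. Let $m(r)$ be a median of $w$ in $B(x,r)$, so that each of the sets $\{w\le m(r)\}$ and $\{w\ge m(r)\}$ occupies at least half of the ball. We claim that
\begin{equation}\label{eq:medians}
\Delta:=m(r)-m(r/2)\le C\kappa_f(B(x,r))^{1/Q}.
\end{equation}
As in \cite{Go}, the idea is to separate two sets by a BMO function. Assume that $\Delta>0$, and let
\[
E_1:=B(x,r/2)\cap\{w<m(r)-\Delta/2\},\qquad E_2:=B(x,r)\cap\{w\ge m(r)\}.
\]
Both sets have measure at least $\mu(B(x,r))/C$. The set $U:=f(E_1)$ is open, and so $\cM\chi_U=1$ in $U$. A ball that meets both $U$ and $f(E_2)$ has radius at least $\Delta/4$. Hence
\[
\cM\chi_U\le\eta:=C\Delta^{-Q}\kappa_f(B(x,r))\quad\textrm{in }f(E_2).
\]

If $\eta\ge1$, then \eqref{eq:medians} holds. Otherwise let $u:=\max\{\log\cM\chi_U,\log\eta\}$. By Coifman--Rochberg \cite{CR}, the logarithm of a maximal function has BMO norm at most $C$; their proof uses only doubling and the weak type $(1,1)$ inequality. Thus $\Vert u\Vert_{\BMO(Y)}\le C$. On the other hand, $u\circ f=0$ in $E_1$ and $u\circ f=\log\eta$ in $E_2$. It follows that
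\[
\log(1/\eta)\le C\Vert u\circ f\Vert_{\BMO(X)}\le CK,
\]
which proves \eqref{eq:medians}.

By continuity, $m(r)\to0$ as $r\to0$. Therefore
\[
m(r)\le C\sum_{j=0}^\infty\kappa_f(B(x,2^{-j}r))^{1/Q}.
\]
Apply Lemma \ref{lem:radii} with $\kappa=\kappa_f$ and $s=Q-p$. For every $x$ outside a set $E$ of $\sigma$-finite $\cH^{Q-p}$-measure, we obtain $m(r)\le C\kappa_f(B(x,r))^{1/Q}$ for arbitrarily small $r$. Thus $\vartheta_f(x,2C)\ge1/2$, and $k_f\le4C$ outside $E$. Finally, $\mu(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro inverse}]
By shrinking $\Om$, we may assume that it is bounded and that $f$ has a $p$-weak upper gradient $g\in L^p(\Om)$. We show that
\begin{equation}\label{eq:inverse}
\Vert Df^{-1}\Vert(\Om')\le C\int_\Om g^{Q-1}\,d\mu.
\end{equation}

(1): Let $P\subset\Om$ be a Borel set of full measure in which $\fint_{B(x,r)}g^p\,d\mu\to g(x)^p<\infty$. For $x\in P$, apply \eqref{eq:telescope} to $u:=d_Y(f(\cdot),f(x))$. By Chebyshev's inequality, $\theta_f(x,\lambda)\ge1/2$ whenever $\lambda>Cg(x)$. Hence
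\[
\Lambda_{f,Q-1}\le Cg^{Q-1}\quad\textrm{in }P.
\]
Now \eqref{eq:inverse} follows from Theorem \ref{thm:BV}, applied to $f^{-1}$ with $A=\emptyset$ and $D=f(P)$, once we know that $f(\Om\setminus P)$ is $1$-negligible for $f^{-1}$.

Choose $s$ with $\max\{0,Q-p\}<s<1$. Let $E$ be the set given by Lemma \ref{lem:radii} for $d\kappa:=(1+g^p)\chi_\Om\,d\mu$. Then $\cH^1(E)=0$, and so $f(E)$ is $1$-negligible for $f^{-1}$.

Let $x\in\Om\setminus E$, and choose $r$ so that $\sigma r$ is one of the radii given by that lemma. Since $s>Q-p$, the series in \eqref{eq:telescope} is dominated by a convergent geometric series, and
\[
\fint_{B(x,r)}d_Y(f(y),f(x))\,d\mu(y)\le\frac{\lambda r}{2},\quad\textrm{where}\quad
\lambda:=C\left(\frac{\kappa(B(x,\sigma r))}{\mu(B(x,\sigma r))}\right)^{1/p}.
\]
Thus \eqref{eq:fat box} holds with $\delta=1/2$ and $h=C(\cM\kappa)^{1/p}$. Since $p>Q-1$, we have $h^{Q-1}\in L^1_{\loc}$ by \eqref{eq:Kolmogorov}. Lemma \ref{lem:null}(2) shows that $f(\Om\setminus(P\cup E))$ is $1$-negligible for $f^{-1}$, as required.

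(2): As in the Euclidean case \cite{CHM}, we approximate $f$. By \cite[Theorem 4.3]{HKST}, the Poincar\'e inequality extends to mappings with values in a Banach space, and hence in $Y$. After enlarging $\sigma$, we thus have
\begin{equation}\label{eq:vector PI}
\fint_B\fint_Bd_Y(f(y),f(z))\,d\mu(y)\,d\mu(z)\le Cr\left(\fint_{\sigma B}g^p\,d\mu\right)^{1/p}
\end{equation}
whenever $B=B(x,r)$ and $\sigma B\subset\Om$.

Let $F\subset\Om$ be compact and let $\eps>0$ be small. Take a maximal $\eps$-separated set $\{x_i\}\subset F$, and let $B_i:=B(x_i,\eps)$. Choose $y_i\in f(B_i)$ such that $\fint_{B_i}d_Y(f,y_i)\,d\mu$ is at most the left-hand side of \eqref{eq:vector PI} for $B=B_i$. Define
\[
\rho_i:=\eps^2+\max\{d_Y(y_i,y_k)\colon B_k\cap B_i\ne\emptyset\}.
\]
By uniform continuity, $\max_i\rho_i\to0$ as $\eps\to0$. By the triangle inequality and \eqref{eq:vector PI} for $3B_i$,
\[
\rho_i\le\eps^2+C\eps\left(\fint_{3\sigma B_i}g^p\,d\mu\right)^{1/p}.
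\]
Since $p=Q-1$ and the balls $3\sigma B_i$ have bounded overlap,
\begin{equation}\label{eq:sum rho}
\sum_i\eps\rho_i^{Q-1}\le C\int_\Om g^{Q-1}\,d\mu+C\eps^{Q-1}\mu(\Om).
\end{equation}

The nerve of the cover $\{B_i\}$ has dimension at most $C$. Send its $i$th vertex to $y_i$. Using linear local contractibility, extend this map one skeleton at a time, so that the image of each simplex has diameter at most $C$ times that of the image of its vertex set. Compose with the map from $F$ to the nerve given by a partition of unity. We obtain a continuous map $\widetilde f\colon F\to Y$ with
\[
\widetilde f(B_i\cap F)\subset B_i':=B(y_i,C_1\rho_i),
\]
where $C_1\ge1$ depends only on the data. Let $G:=2\eps\sum_i\rho_i^{-1}\chi_{2B_i'}$.

Carry out this construction for an exhaustion $F_j$ of $\Om$ by compact sets, with $\eps=\eps_j\to0$ sufficiently fast. We obtain maps $\widetilde f_j$ that converge to $f$ locally uniformly, with the radii of the balls $B_i'$ tending uniformly to zero. By \eqref{eq:sum rho}, the corresponding functions $G_j$ satisfy
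\[
\limsup_{j\to\infty}\int_YG_j\,d\nu\le C\int_\Om g^{Q-1}\,d\mu.
\]
It remains to prove that every curve $\gamma$ in $\Om'$, with end points $a$ and $b$, satisfies
\begin{equation}\label{eq:inverse curve}
d(f^{-1}(a),f^{-1}(b))\le\liminf_{j\to\infty}\int_\gamma G_j\,ds.
\end{equation}

By subdividing, we may assume that $\gamma$ lies in an open coordinate ball $V$ whose closure is compact in a chart of $\Om'$. Let $v:=d(f^{-1}(\cdot),f^{-1}(a))$. Fix $0<t<v(b)$, and let $O:=V\cap\{v<t\}$. The maps $\phi_j:=\widetilde f_j\circ f^{-1}$ converge to the identity uniformly on $\overline V$. For large $j$, their Brouwer degrees in the chart therefore satisfy
\[
\deg(\phi_j,O,a)=1\quad\textrm{and}\quad\deg(\phi_j,O,b)=0.
\]
Thus $\gamma$ meets $\phi_j(\partial O)$. For large $j$ it does not meet $\phi_j(\partial V)$, and so it meets $\phi_j(V\cap\{v=t\})$.

Let $I_j$ be the set of indices $i$, at step $j$, for which $\gamma$ meets $B_i'$. We have shown that every $t\in(0,v(b))$ belongs to $\bigcup_{i\in I_j}v(f(B_i))$ for all large $j$. Each set $v(f(B_i))$ has diameter at most $2\eps_j$. By Fatou's lemma,
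\[
v(b)\le\liminf_{j\to\infty}2\eps_j\,\#I_j.
\]
For large $j$ and $i\in I_j$, the length of $\gamma$ in $2B_i'$ is at least $\rho_i$. Hence $2\eps_j\#I_j\le\int_\gamma G_j\,ds$, and \eqref{eq:inverse curve} follows.
\end{proof}

We do not know whether the topological assumption on $Y$ is needed when $p=Q-1$.

The next example shows the difference between the density numbers and the classical ones.

\begin{example}
Let $E\subset[0,1]$ be the ternary Cantor set. On the middle third of each complementary interval of length $3^{-k}$, let $w$ be a tent function of height $(2/5)^k$. Elsewhere let $w=0$. Define a homeomorphism of $\R^2$ by
\[
f(x_1,x_2):=(x_1,x_2+w(x_1)).
\]
At a point $x\in E\times\R$ we have $L_f(x,3^{-k})\ge(2/5)^{k+1}$ and $l_f(x,r)\le r$. Hence $\lip_f=h_f=\infty$ on a set of dimension greater than one.

However, $f$ is the identity on $\{w=0\}\times\R$, and this set has positive upper density at every point of $E\times\R$. Outside $E\times\R$, the mapping $f$ is locally Lipschitz. Thus $\Lambda_f<\infty$ everywhere. Moreover, $\Lambda_f\le1+|w'(x_1)|$ a.e., and this function is locally integrable. Theorem \ref{thm:lip} gives $f\in N^{1,1}_{\loc}(\R^2;\R^2)$, with no exceptional set.
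\end{example}

The last example shows that Theorems \ref{thm:intro BV} and \ref{thm:intro QC} are sharp.

\begin{example}\label{ex:cantor}
Let $\omega\colon(0,1)\to[1,\infty)$ be decreasing, with $\omega(r)\to\infty$ and $r\omega(r)\to0$ as $r\to0$. Take a symmetric Cantor set $E\subset\R$ whose generations have total lengths tending to zero sufficiently slowly. A small multiple $c$ of its Cantor function then satisfies $0\le c(t+r)-c(t)\le r\omega(r)$ for $0<r<1$. For $n\ge2$, define
\[
f(x):=(x_1+c(x_1),x_2,\dots,x_n),\quad x\in\R^n.
\]
This homeomorphism is not in $N^{1,1}_{\loc}(\R^n;\R^n)$, and so it is not quasiconformal.

We have $\lip_{f^{-1}}=1$ everywhere, and $\lip_f=H_f=1$ outside the null set $D:=E\times\R^{n-1}$. The Cantor part of the variation measure in an open set $W$ equals
\[
\mathcal L^n(f(D\cap W))=\int_{f(D\cap W)}(\lip_{f^{-1}})^{n-1}\,d\mathcal L^n.
\]
Thus the second term in Theorem \ref{thm:intro BV} is needed. Also, in Corollary \ref{cor:QC}(2), vanishing cannot be replaced by finiteness.

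Finally,
\[
B(f(x),r)\subset f(B(x,r))\subset B(f(x),2r\omega(r)).
\]
If $A=B(x,r)$, then $A$ is a ball and $(\diam f(A))^n\le C\omega(r)^n\mathcal L^n(f(A))$. If $A=f^{-1}(B(f(x),2r\omega(r)))$, then $f(A)$ is a ball and $(\diam A)^n\le C\omega(r)^n\mathcal L^n(A)$. Since $\omega$ may grow arbitrarily slowly, neither bound in Theorem \ref{thm:intro QC}(1) can be replaced by a divergent one.
\end{example}

\end{document}
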